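\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\lev}{lev}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}#1\end{minipage}}\end{center}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Biconnectivity in Log Diameter Rounds by Pointer Jumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Massively Parallel Computation (MPC) model, the input is spread over machines that each hold
a small part of it, and the cost of an algorithm is its number of communication rounds. Andoni,
Stein and Zhong (ICALP 2019) showed that the biconnected components of a graph of diameter $D$ and
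bi-diameter $D'$ can be found in $O(\log D\log^2\log_{m/n}n+\log D'\log\log_{m/n}n)$ rounds, with
linear total memory and arbitrarily small polynomial memory per machine.

We give a short proof of their theorem, including the full tradeoff between rounds and total memory.
Like the original, it calls a known connectivity algorithm twice. Between the two calls we use only
deterministic pointer jumping: there is no DFS sequence or numbering, no tree compression or
clustering, and no range minimum structure. A single argument about deleting one vertex proves both
that the reduction is correct and that its output has small diameter. The companion theorem on
$2$-edge connectivity follows along the way.
\end{abstract}

\section{Introduction}

The MPC model~\cite{ksv10,gsz11,bks13} is the usual abstraction of systems such as MapReduce and
Spark. It can simulate a PRAM, so many graph problems take $O(\log n)$ rounds, and the question is
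when fewer rounds suffice. This is hardest for \emph{fully scalable} algorithms, which must work
with an arbitrarily small polynomial amount of memory on each machine.

Andoni, Song, Stein, Wang and Zhong~\cite{asswz18} gave fully scalable algorithms for connected
components and spanning forests whose round complexity is roughly the logarithm of the diameter.
(Connectivity has since been sped up~\cite{bdelm19,cc22}, but we do not need this.) Andoni, Stein
and Zhong~\cite{asz19} then treated bridges and biconnected components, by adapting the reduction of
Tarjan and Vishkin~\cite{tv85} from biconnectivity to connectivity. Much of their proof goes into
running the reduction in linear space. It computes a DFS sequence of the spanning tree by recursive
leaf sampling, and for this it develops algorithms for tree compression, lowest common ancestors
(LCAs) and path generation. It then builds a range minimum structure over the sequence. The diameter
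of the auxiliary graph is bounded using a cycle basis and an argument that splices short cycles.

Later work offers substitutes for some of these parts. Gupta et al.~\cite{g23} compute DFS numbers
and subtree minima from a hierarchical clustering of the tree. These values suffice to build the
Tarjan--Vishkin graph, for instance in the streamlined form of Dong et al.~\cite{dwgs23}. This route
moves the work into the clustering, and it still needs the diameter analysis. Coy et
al.~\cite{ccmm24} give another linear space LCA algorithm, which uses both a DFS sequence and a
clustering. We show that the theorem needs neither tool.

\subsection{The Model}

Let $N$ be the input size, in words of $\Theta(\log N)$ bits. For $\gamma\ge0$ and a constant
$\delta\in(0,1)$, the $(\gamma,\delta)$-MPC model~\cite{asswz18} has machines with
$\Theta(N^\delta)$ words each and $\Theta(N^{1+\gamma})$ words in total. Both the input and the
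output are distributed among the machines. In one round, each machine computes on its own data and
then exchanges messages, sending and receiving no more than fits in its memory. \emph{Parallel time}
means the number of rounds.

\subsection{Our Results}

The input is a simple undirected graph $G=(V,E)$, possibly disconnected, with $n$ vertices and
$m\ge1$ edges. Put $N=n+m$. Let $D$ and $D'$ be its diameter and bi-diameter
(Section~\ref{sec:prelim}), each rounded up to $2$ if it is smaller. Logarithms have base $2$, and
\[
  L=L(n,m)=\max\left\{1,\ \log\frac{\log n}{\log(N^{1+\gamma}/n)}\right\}.
\]

\head{Biconnectivity.} The task is to color $E$ so that the color classes are the biconnected
components. The following is the main theorem of~\cite{asz19}, where the success probability is
$0.95$.

\begin{theorem}[Biconnectivity in MPC]\label{thm:main}
Let $\gamma\in[0,2]$ and let $\delta\in(0,1)$ be a constant. The biconnected components of $G$ can
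be computed by a randomized $(\gamma,\delta)$-MPC algorithm in parallel time
$O(L^2\log D+L\log D')$. The algorithm gives the correct answer with probability at least $0.96$,
and otherwise returns FAIL.
\end{theorem}

\head{$2$-Edge connectivity.} The task is to list the bridges. Stopping the same algorithm halfway
gives Theorem~2 of~\cite{asz19}, where the success probability is $0.97$.

\begin{theorem}[$2$-Edge connectivity in MPC]\label{thm:bridges}
For $\gamma$ and $\delta$ as above, the bridges of $G$ can be computed by a randomized
$(\gamma,\delta)$-MPC algorithm in parallel time $O(L\log D)$. The algorithm gives the correct
answer with probability at least $0.98$, and otherwise returns FAIL.
\end{theorem}

Apart from constant-round sorting and lookups, the only algorithm we cite is the connectivity and
spanning forest algorithm of~\cite{asswz18}, which is also a black box in~\cite{asz19}. We use no
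result proved in~\cite{asz19}. That paper's theorem on DFS sequences and its conditional lower bound
are separate statements, and we do not reprove them.

\subsection{Our Techniques}

\head{Biconnectivity.} Fix a spanning forest $T$ of depth $d$, and join two tree edges when they are
consecutive on a fundamental cycle. Call the resulting graph $H$. The part of $H$ formed by the tree
edges at a vertex $w$ has a direct meaning: it records which pieces of $T-w$ are joined by an edge
of $G-w$. If two neighbors of $w$ are connected in $G-w$, the definition of bi-diameter puts them
within distance $D'$ there. Applying this at each vertex of a tree path shows that two tree edges of
the same biconnected component are within distance $2dD'$ in $H$. This gives correctness and the
diameter bound together.

\head{Tree queries.} Listing the edges of $H$ takes one LCA query for each non-tree edge and one
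subtree minimum for each vertex. Repeated squaring of the parent map produces jumps of lengths
$1,2,4,\ldots$, and linear space lets us keep only the current length. That is enough for depths,
$k$-th ancestors and subtree minima. An LCA search needs the lengths in \emph{decreasing} order. We
therefore give each vertex one extra pointer, whose length is determined by its depth modulo
$t\approx\log d$. Following this pointer preserves the residue, and stepping to the parent selects
the next smaller length.

\head{Origins of the ideas.} The reduction to connectivity is due to Tarjan and
Vishkin~\cite{tv85}. From~\cite{asz19} we take the overall plan, the target $O(dD')$ for the
diameter, the test based on minimum LCA depths, and the use of jump lengths $t2^i$. Our auxiliary
graph differs from theirs in one respect: a non-tree edge between unrelated vertices joins the two
\emph{top} edges of its fundamental cycle, where theirs joins the two bottom tree edges. This
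description of biconnected components is not new. The edges of $H$ are covered adjacent pairs in the
sense of dynamic biconnectivity~\cite{hlt01,hnrs25}, and the top edges are also used for open ear
decompositions~\cite{r93}. Related local relations appear in distributed algorithms for cut
vertices~\cite{pt11,pp22}; in particular, \cite{pp22} merges the pieces of $T-w$. Pointer jumping
goes back to Wyllie~\cite{w79}. Myers~\cite{m83} showed, with skew-binary jump lengths, that one
extra pointer per vertex supports logarithmic search among ancestors. Our contribution is the short
diameter argument for $H$ and its elementary construction in linear space.

\subsection{A Roadmap}

Section~\ref{sec:prelim} fixes notation and states the cited algorithms. Section~\ref{sec:offline}
gives the reduction and its analysis, without reference to the model. Section~\ref{sec:tree} handles
the tree queries, and Section~\ref{sec:mpc} deduces the two theorems.

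\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Blocks, diameter and bi-diameter.} Being equal or lying on a common simple cycle is
an equivalence relation on edges (see, e.g., \cite{tv85}). Its classes are the \emph{biconnected
components}, or \emph{blocks}. A \emph{bridge} is an edge whose deletion disconnects its endpoints.
The \emph{diameter} of a graph is the largest finite distance in it. The \emph{bi-diameter} is the
least $k\ge0$ such that any two distinct vertices on a common simple cycle are also on a common
simple cycle of length at most $k$.

\head{Rooted forests.} A rooted spanning forest $T$ of $G$ has one tree for each connected
component. It is stored as a parent map $p:V\to V$, with $p(v)=v$ for roots. We write $p^k$ for the
$k$-th iterate of $p$, $\dep(v)$ for the distance from $v$ to its root, and
$d=\max_v\dep(v)\ge1$. The set $T_v$ consists of $v$ and all its descendants. For a non-root $v$,
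let $e_v$ be the tree edge from $v$ to $p(v)$.

\head{Fundamental paths and turns.} The \emph{fundamental path} $P_{xy}$ of a non-tree edge $xy$ is
the path in $T$ from $x$ to $y$. Together with $xy$ it forms a simple cycle. Its vertex of least
depth is $\lca(x,y)$. If this vertex is neither $x$ nor $y$, then exactly two of its children lie on
$P_{xy}$, and we call this pair the \emph{turn} of $xy$. Finally, with $\min\emptyset=\infty$, let
\[
  \lev(v)=\min\{\dep(\lca(x,y)) : xy\text{ is a non-tree edge and }x\in T_v\}.
\]

\subsection{Basic Algorithms in the MPC Model}\label{sec:basic}

The following operations on $O(N)$ records of $O(1)$ words take $O(1)$ rounds and $O(N)$ total space,
deterministically, for every constant $\delta$~\cite{g99,gsz11,asswz18}.
\begin{itemize}
\item \emph{Sorting.} In particular, we can remove duplicates, or keep the smallest value for each
key in a list of key--value pairs.
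\item \emph{Lookups.} Given a map $f$ stored as pairs $(a,f(a))$, we can answer $O(N)$ simultaneous
requests for values of $f$. Many requests may have the same argument.
\end{itemize}
We also use the following theorem, in the same form as \cite[Section~5.2]{asz19} does.

\begin{theorem}[Connectivity and spanning forest~\cite{asswz18}]\label{thm:cc}
Let $\gamma\in[0,2]$ and let $\delta\in(0,1)$ be a constant. There is a randomized
$(\gamma,\delta)$-MPC algorithm that takes $O(L(n,m)\log D)$ rounds on a graph with $n$ vertices,
$m$ edges and diameter at most $D$, where $D\ge2$. With probability at least $0.98$ it outputs the
connected components and a rooted spanning forest of depth at most $D^{O(L(n,m))}$. Otherwise it
returns FAIL.
\end{theorem}

\section{$2$-Edge Connectivity and Biconnectivity}\label{sec:offline}

\begin{definition}[Auxiliary graph]
The vertices of $H$ are the edges of $T$. Two of them are adjacent in $H$ if they are consecutive
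edges of some fundamental path.
\end{definition}

\algbox{Biconnectivity Algorithm:
\begin{itemize}
\item \textbf{Input:} A graph $G=(V,E)$.
\item \textbf{Output:} A coloring of $E$ by blocks.
\item \textbf{Procedure} \textsc{Blocks}$(G)$:
\begin{enumerate}
\item\label{s:forest} Find a rooted spanning forest $T$.
\item\label{s:lca} Find all depths, and the LCA and turn (if any) of each non-tree edge.
\item\label{s:lev} Find $\lev(v)$ for every vertex $v$.
\item\label{s:build} List the edges of $H$: the pair $\{e_a,e_b\}$ for each turn $\{a,b\}$, and the
pair $\{e_v,e_{p(v)}\}$ for each $v$ with $\lev(v)<\dep(v)-1$.
\item\label{s:cc} Color each tree edge by its connected component in $H$.
\item\label{s:color} Give each non-tree edge $xy$, named so that $\dep(x)\ge\dep(y)$, the color
of $e_x$.
\end{enumerate}
\end{itemize}}

\begin{lemma}[Edges of $H$, and bridges]\label{lem:list}
Step~\ref{s:build} lists exactly the edges of $H$, and there are at most $m$ of them. The bridges of
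$G$ are the tree edges $e_v$ with $\lev(v)\ge\dep(v)$.
\end{lemma}

\begin{proof}
The path $P_{xy}$ is the union of two upward paths, from $x$ and from $y$ to $w=\lca(x,y)$. Two
consecutive edges of $P_{xy}$ are either the last edges of these two paths, which are given by the
turn, or a pair $e_v,e_{p(v)}$ on one of them. The upward path from $x$ contains such a pair exactly
when $x\in T_v$ and $\dep(w)<\dep(v)-1$. So the list is correct. It has at most one entry for each
non-tree edge and one for each tree edge $e_v$.

A non-tree edge is never a bridge. A tree edge $e_v$ fails to be a bridge exactly when some non-tree
edge $xy$ has $x\in T_v$ and $y\notin T_v$. For $x\in T_v$, the condition $y\notin T_v$ is
equivalent to $\dep(\lca(x,y))<\dep(v)$.
\end{proof}

\begin{lemma}[Biconnectivity]\label{lem:blocks}
The color classes of \textsc{Blocks}$(G)$ are the blocks of $G$, and $H$ has diameter at most
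$2dD'$.
\end{lemma}

\begin{proof}
Tree edges that are adjacent in $H$ lie on a common simple cycle, so each component of $H$ is
contained in a block. In step~\ref{s:color}, $x$ is not an ancestor of $y$, so $e_x$ lies on
$P_{xy}$ and is in the block of $xy$. Both claims therefore follow if any two distinct tree edges
$e,f$ on a simple cycle $C$ are within distance $2dD'$ in $H$.

Consider the path in $T$ whose first edge is $e$ and whose last edge is $f$. It has at most $2d$
edges, so it suffices to show that any two consecutive edges $aw,wb$ of this path are within
distance $D'$ in $H$. Deleting $w$ splits its tree into \emph{branches}, one for each tree edge at
$w$. The branch containing $a$ contains an endpoint of $e$, and the branch containing $b$ contains
an endpoint of $f$. These endpoints lie in the connected graph $C-w$. Hence $G-w$ has a path from
$a$ to $b$, and adding $aw$ and $wb$ to it gives a simple cycle.

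By the definition of bi-diameter, $a$ and $b$ then lie on a simple cycle of length at most $D'$. One
of its two arcs from $a$ to $b$ avoids $w$. Follow that arc. Whenever it moves from one branch to
another, it uses a non-tree edge whose fundamental path passes through $w$ along the tree edges of
those two branches. These two tree edges are adjacent in $H$. The sequence of branches visited thus
gives a walk of length at most $D'$ in $H$ from $aw$ to $wb$.
\end{proof}

\section{Parallel Tree Queries in Linear Total Space}\label{sec:tree}

In this section the forest is given, and $t\ge1$ is the least integer with $2^t>d$.

\subsection{Depths, Ancestors and Subtree Minima}

\begin{lemma}[Pointer jumping]\label{lem:jump}
Each of the following can be computed deterministically in $O(t)$ rounds and $O(N)$ total space:
\begin{enumerate}
\item[(a)] the number $t$, and $\dep(v)$ for every $v$;
\item[(b)] $p^k(v)$ for each of $O(N)$ given pairs $(v,k)$;
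\item[(c)] $\min_{u\in T_v}f(u)$ for every $v$, given a one-word value $f(u)$ at each vertex $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run phases $i=0,1,\ldots,t-1$. During phase $i$ we store the map $q=p^{2^i}$, and at the end of
the phase we overwrite it with $q\circ q$. All updates within a phase are simultaneous.

(a) Start with $h(v)=0$ at roots and $h(v)=1$ elsewhere. In each phase set
$h(v)\gets h(v)+h(q(v))$. By induction, $h(v)=\min\{\dep(v),2^i\}$ after $i$ phases. We recognize
$t$ as the first $i$ with $\max_v h(v)<2^i$, and at that point $h=\dep$.

(b) Replace $k$ by $\min\{k,\dep(v)\}<2^t$, which does not change the answer. In phase $i$, replace
the query's current vertex $v$ by $q(v)$ if bit $i$ of $k$ is $1$.

(c) Each vertex $v$ starts with $f(v)$. In each phase it sends its current value to $q(v)$, and
keeps the minimum of its current value and those it receives. Values move only to ancestors, so $v$
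always holds $f(u)$ for some $u\in T_v$. Conversely, each $u\in T_v$ has $v=p^k(u)$ for some
$k<2^t$. Following the bits of $k$ as in (b) shows that the final value at $v$ is at most $f(u)$.

We store $O(1)$ words per vertex and per query. A phase consists of $O(1)$ lookups and minima by key,
so it takes $O(1)$ rounds by Section~\ref{sec:basic}, whatever the degrees are.
\end{proof}

\subsection{Lowest Common Ancestors}

\algbox{Lowest Common Ancestor Algorithm:
\begin{itemize}
\item \textbf{Input:} The parent map $p$ and the non-tree edges.
\item \textbf{Output:} The LCA and turn (if any) of each non-tree edge.
\item \textbf{Procedure} \textsc{Turns}:
\begin{enumerate}
\item\label{l:table} For every $v$, set $J(v)=p^{\,t2^i}(v)$, where $i=\dep(v)\bmod t$.
\item For all non-tree edges $xy$ in parallel, named so that $\dep(x)\ge\dep(y)$:
\begin{enumerate}
\item\label{l:level} Set $x\gets p^{\dep(x)-\dep(y)}(x)$. If now $x=y$, return the LCA $y$ and no
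turn.
\item\label{l:loop} Repeat $3t$ times:\\
\hspace*{1em} if $J(x)\ne J(y)$, set $(x,y)\gets(J(x),J(y))$;\\
\hspace*{1em} then, if $p(x)\ne p(y)$, set $(x,y)\gets(p(x),p(y))$.
\item Return the LCA $p(x)$ and the turn $\{x,y\}$.
\end{enumerate}
\end{enumerate}
\end{itemize}}

\begin{lemma}[LCAs and turns]\label{lem:lca}
\textsc{Turns} is correct, and it takes $O(t)$ rounds and $O(N)$ total space.
\end{lemma}

\begin{proof}
Steps~\ref{l:table} and~\ref{l:level} are instances of Lemma~\ref{lem:jump}(a,b), and each iteration
of step~\ref{l:loop} makes $O(1)$ lookups per edge. This gives the time and space bounds.

Step~\ref{l:level} settles the case where $y$ is an ancestor of $x$. In the remaining case, $x$ and
$y$ stay distinct ancestors of the original endpoints, at equal depth and with the same LCA $w$. Put
$r=\dep(x)-\dep(w)-1\ge0$. An attempt to move up $\ell$ levels succeeds exactly when $\ell\le r$,
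and it then lowers $r$ by $\ell$. We must show that $r$ reaches $0$.

Suppose it does not. Then every parent step succeeds. The lengths of the $J$-steps are multiples of
$t$, so each iteration lowers $\dep(x)$ by $1$ modulo $t$. After fewer than $t$ iterations the
residue is $t-1$, and the next $t$ iterations attempt $J$-steps of lengths
$t2^{t-1},t2^{t-2},\ldots,t$, in this order. Before these attempts $r<d<t2^t$, and an attempt of
length $\ell$ turns the bound $r<2\ell$ into $r<\ell$. So after them $r<t$. At least $t$ iterations
remain and each lowers $r$, a contradiction.
\end{proof}

\section{$2$-Edge Connectivity and Biconnectivity in MPC}\label{sec:mpc}

\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
Run step~\ref{s:forest} of \textsc{Blocks} using Theorem~\ref{thm:cc}, and return FAIL if it fails.
Otherwise $d\le D^{O(L)}$, so $t=O(L\log D)$. Step~\ref{s:lca} is Lemma~\ref{lem:jump}(a) followed
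by Lemma~\ref{lem:lca}. For step~\ref{s:lev}, let $f(x)$ be the minimum of $\dep(\lca(x,y))$ over
the non-tree edges $xy$ at $x$. We obtain $f$ by sorting, and Lemma~\ref{lem:jump}(c) turns it into
$\lev$. Lemma~\ref{lem:list} now identifies the bridges. The total time is $O(L\log D)$, and only
step~\ref{s:forest} can fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run steps~\ref{s:forest}--\ref{s:lev} as above. Steps~\ref{s:build} and~\ref{s:color} take $O(1)$
rounds of sorting and lookups. For step~\ref{s:cc}, apply Theorem~\ref{thm:cc} to the disjoint union
of $H$ and $G$. The copy of $G$ is padding: $H$ alone could be much sparser than $G$, and so have a
larger value of $L$.

The union has $n'\in[n,2n]$ vertices and, by Lemma~\ref{lem:list}, $m'\in[m,2m]$ edges. Its size
$N'=n'+m'$ lies in $[N,2N]$, so the call fits in our local and total memory. Moreover
$\log n'\le2\log n$, and
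\[
  \frac{(N')^{1+\gamma}}{n'}\ \ge\ N^\gamma\Bigl(1+\frac{m}{2n}\Bigr)
  \ \ge\ N^\gamma\sqrt{1+\frac mn}\ \ge\ \sqrt{\frac{N^{1+\gamma}}{n}},
\]
so $L(n',m')\le L+2$. By Lemma~\ref{lem:blocks}, the union has diameter at most $\max\{D,2dD'\}$.
The call therefore takes
\[
  O\bigl(L\,(\log D+\log d+\log D')\bigr)=O(L^2\log D+L\log D')
\]
rounds, which dominates the other steps.

We return FAIL if either call to Theorem~\ref{thm:cc} does, which happens with probability at most
$0.04$. Everything else is deterministic, so in all other cases the output is correct by
Lemma~\ref{lem:blocks}.
\end{proof}

\end{document}
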